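\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\p{\partial}
\def\e{\epsilon}
\def\pr{\mathrm{pr}}
\def\qed{\ensuremath{\quad\Box}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{Global Embedded Solutions of the Cauchy Problem for Lorentzian Minimal Surfaces in Globally Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that in every globally hyperbolic manifold of dimension at least five, generic data for a closed or infinite string evolve for all times into a properly embedded Lorentzian minimal surface. This fails in every spacetime of dimension three or four, and Baire genericity cannot be improved to an open dense set. The proof rests on a global well-posedness theorem for wave maps with causal Lipschitz data.
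\end{abstract}

\section{Introduction}

\noindent A classical string sweeps out a surface in spacetime that has Lorentzian induced metric and is critical for the area. In conformal coordinates this surface is a wave map subject to two constraints. For Riemannian targets the Cauchy problem for such wave maps was solved globally by Gu (\cite{gu}), and rough data were studied by Keel and Tao (\cite{kt}). For globally hyperbolic targets with metric $-d\tau^2+g_\tau$, M\"uller (\cite{mu}) proved that smooth closed data satisfying the constraints have a unique smooth solution which crosses every time slice. As his example of a collapsing circle shows, this solution need not be an immersion. His theorem therefore does not tell when there is a global solution that really is a Lorentzian surface. The other existence results for general curved spacetimes that we know of are local in time (\cite{mi}) or concern small data (\cite{hk}).

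\bigskip

\noindent Much more is known in Minkowski space, where left- and rightmovers decouple. Singular points are then intersections of two fixed curves on a sphere, and a dimension count familiar in physics (see \cite{oc}) predicts when they occur. Nguyen and Tian (\cite{nt}) proved that in spacetime dimension three every closed string becomes singular. Jerrard, Novaga and Orlandi (\cite{jno}) proved that in dimension at least five an open dense set of closed data gives global immersions, and that in dimension four both behaviours occur on open sets. They expected, but did not prove, a version for embeddings. Uniform limits of strings were characterized by Brenier (\cite{br}) and by Bellettini, Hoppe, Novaga and Orlandi (\cite{bhno}). These results rely on explicit solution formulas.

\bigskip

\noindent Our main result, Theorem \ref{main}, says that {\em in an arbitrary globally hyperbolic manifold of dimension $n\geq5$, a residual set of smooth data evolves into properly embedded Lorentzian minimal surfaces}. No assumption is made on curvature, completeness, symmetry or the size of the data, and the string may be closed or infinite. The result is sharp in two respects. Every spacetime of dimension three or four carries an open set of data without a global immersed solution (Theorem \ref{low}). In each dimension $n\geq5$ there is a conformally flat spacetime in which the singular data are dense (Theorem \ref{dense}), so the openness in \cite{jno} does not survive curvature.

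On the way we extend M\"uller's existence theorem to all globally hyperbolic metrics, to infinite strings and to causal Lipschitz data, and we prove that the solution depends continuously on the data even under weak convergence (Theorem \ref{global}). For closed strings and $n\geq5$, these rough solutions are exactly the limits of embedded ones (Theorem \ref{closure}).

\bigskip

\noindent The idea of bounding the lengths of characteristics by a time function and then using parallel transport is taken from \cite{mu}. Weak continuity is a simple case of compensated compactness (\cite{ta}), and the approximation by fast oscillations has its flat model in \cite{br,bhno}. What replaces the explicit formulas is Lemma \ref{enough}: the constraints leave enough Jacobi fields for a transversality argument, even at points where the surface degenerates.

\section{General facts}

\noindent Let $(M,g)$ be a smooth, connected, time-oriented, globally hyperbolic manifold of dimension $n\geq2$. Let $\C\subset TM$ consist of the future-directed causal vectors and the zero vectors. By \cite{bs} there is a smooth function $\tau$ with $d\tau>0$ on the nonzero vectors of $\C$ which maps every inextendible causal curve onto $\R$. We use three standard facts of causality theory (\cite{min}):
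\begin{itemize}
\item A Lipschitz curve with derivative in $\C$ a.e.\ ends in the causal future of its initial point.
\item The causal relation is closed.
\item For compact $K$, the sets $J^\pm(K)$ are closed and the sets $J^\pm(K)\cap\{\pm\tau\leq T\}$ are compact.
\end{itemize}

\noindent We embed $M$ as a closed submanifold of some $\R^N$. We write $|\cdot|$ for the Euclidean norm and $\pr$ for a smooth retraction of a neighbourhood onto $M$. Over each compact subset of $M$ there is a constant $C$ with
\begin{equation}\label{cone}
|w|\leq C\,d\tau(w)\qquad\text{for } w\in\C .
\end{equation}
Let $B$ be the Hessian of the inclusion with respect to the Levi-Civita connection $\nabla$ of $g$. Thus $\nabla_sW=W'-B_c(c',W)$ for a vector field $W$ along a curve $c(s)$. We extend $B$ to a smooth field of symmetric bilinear maps on $\R^N$.

On the Minkowski plane with coordinates $(t,x)$ put $\xi=t+x$ and $\eta=t-x$. For a map $y$ into $M$ put $u=\p_\xi y$, $v=\p_\eta y$ and $\phi=\tau\circ y$. The map $y$ is a {\em wave map} if $\nabla_\eta u=0$. Equivalently $\nabla_\xi v=0$, or
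$$\p_\xi\p_\eta y=B_y(u,v).$$
Suppose that $u,v$ are null and linearly independent. Then $y^*g=2g(u,v)\,d\xi\,d\eta$ is Lorentzian, and the mean curvature vector is a multiple of the normal part of $\nabla_\eta u$. So a wave map with this property is a Lorentzian minimal surface.

\begin{Definition}
A {\em datum} is a pair $k=(k_0,k_1)$, where $k_0:\R\to M$ is locally Lipschitz and $k_1$ is a locally bounded measurable vector field along $k_0$. Put $u_0=\frac12(k_1+k_0')$ and $v_0=\frac12(k_1-k_0')$. The datum is called
\begin{itemize}
\item {\em causal} if $u_0,v_0\in\C$ almost everywhere,
\item {\em closed} if it is $2\pi$-periodic and $k_1$ does not vanish almost everywhere,
\item {\em infinite} if $k_0^{-1}(J^+(K)\cup J^-(K))$ is compact for every compact $K\subset M$.
\end{itemize}
Data $k^j$ {\em converge weakly} to $k$ if, on every compact interval, $k_0^j\to k_0$ uniformly and $(k_0^j)'\to k_0'$, $k_1^j\to k_1$ weakly-$*$ in $L^\infty$.
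\end{Definition}

\noindent For example, a datum is infinite if $k_0$ is a proper curve in a level set of $\tau$. If $k_0'$ and $k_1$ are merely locally integrable, we obtain a datum by passing to the parameter $\sigma(x)=x+\int_0^x(|k_0'|+|k_1|)$ and dividing $k_1$ by $\sigma'$. The equation is invariant under $(\xi,\eta)\mapsto(\sigma(\xi),-\sigma(-\eta))$, so the Lipschitz condition only restricts the gauge.

Let $\Delta(p)$ be the closed triangle bounded by the two characteristics through $p$ and the axis $\{t=0\}$. Reversing $t$ together with the time orientation of $M$ preserves causality of data, so we will usually argue only for $t\geq0$. There we write $\Delta^s=\Delta\cap\{t\leq s\}$.

\begin{Definition}
A {\em solution} on $\Delta$ or $\Delta^s$ is a Lipschitz map $y$ into $M$ with
\begin{equation}\label{int}
y(\xi,\eta)=\tfrac12\big(k_0(\xi)+k_0(-\eta)\big)+\tfrac12\int_{-\eta}^{\xi}k_1+I[B_y(u,v)](\xi,\eta),
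\end{equation}
where $I[F](\xi,\eta)=\int_{-\eta}^{\xi}\int_{-\xi'}^{\eta}F(\xi',\eta')\,d\eta'\,d\xi'$. We denote by $\Omega=\Omega(k)$ the set of all $p$ for which there is a solution on $\Delta(p)$.
\end{Definition}

\noindent Equation (\ref{int}) is d'Alembert's form of the wave map equation with $y=k_0$ and $\p_ty=k_1$ at $t=0$.

\section{Wave maps. Local theory}

\noindent For a map $w$ on $\Delta^s$, let $\|w\|_s$ be the sum of the $L^\infty$ norms of $w$, $\p_\xi w$ and $\p_\eta w$.

\begin{Theorem}\label{local}
Let $k$ be a datum and $\Delta$ a characteristic triangle in $\{t\geq0\}$.

(i) Solutions on $\Delta^s$ are unique. Either there is a solution on $\Delta$, or there are $s^*>0$ and a solution on $\Delta^s$ for all $s<s^*$, with $\|y\|_s\to\infty$ as $s\to s^*$.

(ii) For almost every $\xi$ the field $u$ is parallel along $\eta\mapsto y(\xi,\eta)$, and likewise for $v$. If $k$ is causal, then $u,v\in\C$ almost everywhere, and $y$ preserves the causal order along every characteristic.

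(iii) If $k$ is smooth, so is $y$. Each derivative of $y$ is bounded in terms of $\|y\|_s$ and finitely many derivatives of $k$. For a smooth family of data whose solutions have bounded norm, $y$ is jointly smooth in the point and the parameter.
\end{Theorem}

\noindent{\em Proof.} Since $\p_\xi I[F]=\int_{-\xi}^\eta F\,d\eta'$ and $\p_\eta I[F]=\int_{-\eta}^\xi F\,d\xi'$, we have
\begin{equation}\label{volt}
\|I[F]\|_s\leq C\int_0^s\|F\|_{L^\infty(\Delta^r)}\,dr .
\end{equation}
Consider (\ref{int}) first for maps into $\R^N$. By (\ref{volt}), its right-hand side is a contraction of the unit ball around the free solution, provided $s$ is small in terms of a bound for $k_0,k_0',k_1$. Gronwall's lemma gives uniqueness. Differentiating (\ref{int}) gives
\begin{equation}\label{transport}
u(\xi,\eta)=u_0(\xi)+\int_{-\xi}^{\eta}B_y(u,v)\,d\eta',\qquad v(\xi,\eta)=v_0(-\eta)+\int_{-\eta}^{\xi}B_y(u,v)\,d\xi' .
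\end{equation}
Hence $y,u,v$ have traces on $\{t=s\}$, bounded in terms of $\|y\|_s$, from which the construction can be restarted. This proves (i) for maps into $\R^N$.

To see that $y$ stays in $M$, put $\rho=\mathrm{id}-\pr$ and $w=\rho\circ y$. Then $w=I[F(y,u,v)]$ with
$$F(z,a,b)=d\rho_z(B_z(a,b))+d^2\rho_z(a,b).$$
For $z\in M$ and $a,b\in T_zM$ this is the Hessian of $\rho|_M=0$. So $F$ vanishes at $(y-w,\,u-\p_\xi w,\,v-\p_\eta w)$, and therefore $|F(y,u,v)|\leq C(|w|+|\p_\xi w|+|\p_\eta w|)$. By (\ref{volt}) and Gronwall's lemma, $w=0$ as long as $y$ lies in the domain of $\pr$, hence everywhere.

The first claim of (ii) is (\ref{transport}). Parallel transport preserves $\C$, so $u,v\in\C$ a.e.\ for causal data. Then $y$ preserves the causal order along almost every characteristic. It does so along all of them because the order is closed.

For (iii), a difference quotient $w$ of $y$ with respect to $x$ or to a parameter satisfies $|\p_\xi\p_\eta w|\leq C(|w|+|\p_\xi w|+|\p_\eta w|)$ and has bounded initial values. So (\ref{volt}) bounds $\|w\|_s$. Inductively, the difference quotients of higher derivatives in these variables satisfy the same inequality up to terms that are already bounded. The remaining $t$-derivatives are given by the equation. \qed

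\section{Wave maps. Global existence}

\noindent By uniqueness, the solutions on the various triangles fit together to one map $y:\Omega\to M$. For closed data $\Omega$ and $y$ are periodic in $x$, and we also regard $\Omega$ as a subset of the cylinder $\R\times\S^1$.

\begin{Theorem}\label{global}
Let $k$ be a causal datum.

(i) The set $\Omega$ is open and contains the axis. At every boundary point of $\Omega$ with $\pm t>0$ we have $\phi\to\pm\infty$. If $k$ is smooth, so is $y$. If $u_0,v_0$ are null, so are $u,v$.

(ii) If $k$ is closed or infinite, then $y$ is proper (on the cylinder in the closed case), and $\phi$ maps every inextendible causal curve of $\Omega$ onto $\R$.

(iii) If causal data $k^j$ converge weakly to $k$, then every compact subset of $\Omega(k)$ lies in $\Omega(k^j)$ for large $j$, and $y^j\to y$ uniformly on it. If the data converge in $C^\infty_{loc}$, so do the solutions. Smooth families of causal data give smooth families of solutions.
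\end{Theorem}

\noindent We prepare the proof by two lemmas.

\begin{Lemma}\label{apriori}
For compact $K_0\subset M$ and $T\in\R$ there is a constant $C$ with the following property. Let $y$ be a solution with causal datum on any $\Delta^s$, which maps the base into $K_0$ and satisfies $\phi\leq T$. Then $|y|\leq C$, the image of almost every characteristic has length at most $C$, and almost everywhere
$$C^{-1}|u_0(\xi)|\leq|u|\leq C|u_0(\xi)|,\qquad C^{-1}|v_0(-\eta)|\leq|v|\leq C|v_0(-\eta)| .$$
\end{Lemma}

\noindent{\em Proof.} By Theorem \ref{local}(ii), $y$ takes values in the compact set $J^+(K_0)\cap\{\tau\leq T\}$. By (\ref{cone}), for almost every $\xi$,
$$\int|v|\,d\eta\leq C\int\p_\eta\phi\,d\eta\leq C\big(T-\min_{K_0}\tau\big).$$
By (\ref{transport}) we have $|\p_\eta u|\leq C|u||v|$. Gronwall's lemma, applied in both directions, gives the bounds for $u$. The argument for $v$ is symmetric. \qed

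\begin{Lemma}\label{stable}
Let causal data $k^j$ converge weakly to a causal datum $k$, and let $p_j\to p\in\Omega(k)$. Then $p_j\in\Omega(k^j)$ for large $j$, and $y^j(p_j)\to y(p)$.
\end{Lemma}

\noindent{\em Proof.} It suffices to find, in every subsequence, a further subsequence for which the claim holds. We may assume $t(p_j)\geq0$. Put $T=\phi(p)+1$, so that $\phi\leq T-1$ on $\Delta(p)$. For large $j$ we have $\tau\circ k_0^j<T$ on the base of $\Delta(p_j)$.

Let $s_j$ be the supremum of all $s\leq t(p_j)$ such that $y^j$ exists on $\Delta(p_j)^s$ and satisfies $\phi^j\leq T$ there. By Lemma \ref{apriori} and Theorem \ref{local}(i), $y^j$ exists on $A_j=\Delta(p_j)^{s_j}$, with Lipschitz constant independent of $j$. Moreover, either $s_j=t(p_j)$ or $\max_{A_j}\phi^j=T$.

Extend the $y^j$ to uniformly Lipschitz maps $\R^2\to\R^N$. Along a subsequence, $s_j\to s$ and $y^j\to\bar y$ locally uniformly. In the interior of $\Delta(p)^s$, the maps $u^j$, $v^j$ and $\p_\xi v^j=B_{y^j}(u^j,v^j)$ are bounded, so they converge weakly-$*$ to the corresponding derivatives of $\bar y$. The identity
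$$u^j\otimes v^j=\p_\xi(y^j\otimes v^j)-y^j\otimes\p_\xi v^j$$
then shows that $u^j\otimes v^j\to\bar u\otimes\bar v$ weakly-$*$. Hence we can pass to the limit in (\ref{int}), and $\bar y=y$ on $\Delta(p)^s$ by uniqueness. In particular $\max_{A_j}\phi^j<T$ for large $j$. So $s_j=t(p_j)$, and $y^j(p_j)\to y(p)$. \qed

\bigskip

\noindent{\em Proof of Theorem \ref{global}.} Lemma \ref{stable} with $k^j=k$ shows that $\Omega$ is open, and in general it gives the first claim of (iii). Uniform convergence bounds $\phi^j$ on each triangle. Thus Lemma \ref{apriori} and Theorem \ref{local} give the remaining claims of (iii) and the last two claims of (i).

Next we show that $\Omega_T=\{p\in\Omega:\ t(p)\geq0,\ \phi(p)\leq T\}$ is closed in the plane. With each point, $\Omega_T$ contains its triangle. So if $p$ is a limit point with $t(p)>0$, the interior of $\Delta(p)$ lies in $\Omega_T$. By Lemma \ref{apriori}, $y$ is uniformly Lipschitz there, and it extends to a solution on $\Delta(p)$. Hence $p\in\Omega_T$. This completes (i).

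For (ii), let $K\subset\{\tau\leq T\}$ be compact. The set $y^{-1}(K)\cap\{t\geq0\}$ lies in $\Omega_T$, so it is closed in the plane, and we have to bound it. If $k$ is infinite, note that for a point $(\xi,\eta)$ of this set both $k_0(\xi)$ and $k_0(-\eta)$ lie in $J^-(K)$. Hence $\xi$ and $\eta$ are bounded.

If $k$ is closed, we claim that $t$ is bounded on $\Omega_T$. Otherwise, by periodicity, $\Omega_T$ is the whole half plane, and Lemma \ref{apriori} holds on all triangles with one constant. Integrating along a characteristic gives, for almost every $\eta$,
$$\int_{-\eta}^\infty|u_0(\xi)|\,d\xi\leq C\int_{-\eta}^\infty|u(\xi,\eta)|\,d\xi\leq C^2 .$$
As $u_0$ is periodic, it vanishes. So does $v_0$, and hence $k_1$, a contradiction. Thus $y$ is proper in both cases.

Finally, let $\gamma$ be a future inextendible causal curve in $\Omega$. The map $y$ preserves the causal order along $\gamma$, because it does so on small characteristic rectangles. If $\phi\leq T$ along $\gamma$, then $y\circ\gamma$ stays in the compact set $J^+(y(\gamma(0)))\cap\{\tau\leq T\}$. By properness $\gamma$ stays in a compact subset of $\Omega$, so it has an endpoint in $\Omega$. This is a contradiction. \qed

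\section{Minimal surfaces. Generic embeddedness and uniqueness}

\noindent From now on $n\geq3$. Let $S=\S^1$ or $S=\R$. Let $\D$ be the set of smooth closed, respectively infinite, data for which $u_0,v_0$ are future-directed, null and linearly independent. Equivalently, $k_0'$ is spacelike, $k_1$ is future-directed timelike, and
\begin{equation}\label{con}
g(k_0',k_1)=0,\qquad g(k_1,k_1)+g(k_0',k_0')=0 .
\end{equation}
Given a spacelike curve $c$ and a future-directed timelike field $W$ along it, put $\Pi(c,W)=(c,k_1)$, where $k_1$ is the positive multiple of
$$W-\frac{g(W,c')}{g(c',c')}\,c'$$
which satisfies (\ref{con}). The vector $k_1$ is a smooth function of $(c',W)$. On compact sets, $|k_1-W|$ is bounded by a constant times the amount by which $(c,W)$ violates (\ref{con}).

We give $\D$ the Whitney $C^\infty$ topology, which for $S=\S^1$ is the usual $C^\infty$ topology. The conditions other than (\ref{con}) are open. For the condition of being infinite, take a compact exhaustion $K_i$ of $M$ and $r_i\uparrow\infty$ such that $k_0(x)\notin J^\pm(K_i)$ for $|x|\geq r_i$. It suffices to preserve this on each set $r_i\leq|x|\leq r_{i+1}$. Now every subset of $C^\infty(S,TM)$ that is closed under $C^\infty_{loc}$ convergence is a Baire space in the Whitney topology (\cite{hi}, Theorem 2.4.4). Hence so is $\D$, and residual subsets of $\D$ are dense.

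For $k\in\D$ the fields $u,v$ are null and nowhere zero, so $\p_\xi\phi>0$ and $\p_\eta\phi>0$. By Theorem \ref{global}(ii), the map $(\phi,x):\Omega\to\R\times S$ is a diffeomorphism, and every level set of $\phi$ is a smooth spacelike Cauchy curve of $\Omega$. Put
$$U=\frac{u}{\p_\xi\phi},\qquad V=\frac{v}{\p_\eta\phi},\qquad Z=\{p\in\Omega:\ U(p)=V(p)\}.$$
Then $Z$ is the set of {\em singular points}, at which $y$ is not an immersion. Outside $Z$, $y$ is a Lorentzian minimal surface.

\begin{Theorem}\label{main}
There is a residual set $\G\subset\D$ such that for every $k\in\G$:

(i) $Z$ is a submanifold of codimension $n-2$ of $\Omega$;

(ii) the pairs $(p,q)$ with $p\notin Z$, $q\neq p$ and $y(p)=y(q)$ form a submanifold of codimension $n$ of $\Omega\times\Omega$.

\noindent In particular, if $n\geq5$ and $k\in\G$, then $y$ is a proper embedding of $\Omega\cong\R\times S$ as a Lorentzian minimal surface, and its image meets every smooth spacelike Cauchy hypersurface in a copy of $S$.

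If $n\geq5$ and $S=\S^1$, then for each $T>0$ the data for which $y$ embeds $\{|\phi|\leq T\}$ form an open dense set.
\end{Theorem}

\noindent Fix $k\in\D$. The linearization of $\nabla_\eta u=0$ is the Jacobi equation
\begin{equation}\label{jac}
\nabla_\eta\nabla_\xi Y+R(Y,v)u=0
\end{equation}
for vector fields $Y$ along $y$. By the Bianchi identity it is equivalent to $\nabla_\xi\nabla_\eta Y+R(Y,u)v=0$. Put
$$P=\frac{\nabla_\xi Y}{\p_\xi\phi},\qquad Q=\frac{\nabla_\eta Y}{\p_\eta\phi}.$$
We call a solution of (\ref{jac}) {\em admissible} if $g(U,P)=g(V,Q)=0$ everywhere and its support meets the axis in a compact set.

\begin{Lemma}\label{family}
For admissible $Y_1,\dots,Y_m$ there is a smooth family $k^\lambda\in\D$, defined for small $\lambda\in\R^m$, such that $k^0=k$, $k^\lambda=k$ outside a fixed compact subset of $S$, and $\p_{\lambda_i}y^\lambda|_{\lambda=0}=Y_i$.
\end{Lemma}

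\noindent{\em Proof.} Let $(c^\lambda,W^\lambda)$ be the initial values of the map $\tilde y^\lambda=\pr(y+\sum\lambda_iY_i)$. At $\lambda=0$ we have
$$\p_{\lambda_i}\,g(\p_\xi\tilde y^\lambda,\p_\xi\tilde y^\lambda)=2g(u,\nabla_\xi Y_i)=0,$$
and similarly for $\eta$. So $(c^\lambda,W^\lambda)$ violates (\ref{con}) only by $O(|\lambda|^2)$. Hence $k^\lambda=\Pi(c^\lambda,W^\lambda)$ agrees with it to first order in $\lambda$. The field $\p_{\lambda_i}y^\lambda|_{\lambda=0}$ solves (\ref{jac}) and has the same initial values as $Y_i$, so the two coincide. \qed

\begin{Lemma}\label{enough}
(a) For every $p\in\Omega$ and every $w\perp U(p)$ there is an admissible $Y$ with $P(p)=w$ and $Q(p)=0$.

(b) If $p\notin Z$, $q\neq p$ and $y(p)=y(q)$, then for every $w\in T_{y(p)}M$ there is an admissible $Y$ with $Y(p)=w$ and $Y(q)=0$.
\end{Lemma}

\noindent{\em Proof.} Let $\Sigma$ be the level set of $\phi$ through $p$. The vector field $\p_s=(\p_\xi\phi)^{-1}\p_\xi-(\p_\eta\phi)^{-1}\p_\eta$ is tangent to $\Sigma$. For any field $Y$ along $y$, the derivative $\nabla_sY$ equals $P-Q$, while $P+Q$ is a multiple of the normal derivative. Suppose we are given compactly supported smooth fields $Y,P,Q$ along $y|_\Sigma$ with
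\begin{equation}\label{control}
\nabla_sY=P-Q,\qquad P\perp U,\qquad Q\perp V .
\end{equation}
We claim that they come from an admissible solution.

A linear wave equation on a globally hyperbolic manifold, with compactly supported smooth data on a spacelike Cauchy hypersurface, has a unique global smooth solution. Its support lies in the causal future and past of the support of the data (\cite{bgp}, Theorem 3.2.11). Apply this to (\ref{jac}) on $\Omega$, with the data $Y$ and $P+Q$ on $\Sigma$. We have
$$\p_\eta\,g(u,\nabla_\xi Y)=-g(u,R(Y,v)u)=0,\qquad \p_\xi\,g(v,\nabla_\eta Y)=-g(v,R(Y,u)v)=0 .$$
Every characteristic meets $\Sigma$, so the orthogonality relations hold on all of $\Omega$. This proves the claim, and it remains to solve (\ref{control}).

(a) Choose an open arc $A\subset\Sigma$ around $p$, and identify the tangent spaces of $M$ along $y|_A$ by parallel transport. Let $E$ be the space of smooth, compactly supported fields on $A$ that are orthogonal to $U$. Let $E_0\subset E$ consist of those vanishing near $p$. Define
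$$\Lambda:E\to T_{y(p)}M,\qquad \Lambda P=\int_AP\,ds .$$
Cutting off near $p$ shows that $\Lambda(E_0)$ is dense in $\Lambda(E)$. Both are finite-dimensional vector spaces, so they are equal. Choose $P_0\in E$ with $P_0(p)=w$, and $P_1\in E_0$ with $\Lambda P_1=\Lambda P_0$. Then $P=P_0-P_1$ has a primitive $Y$ with compact support in $A$. Together with $Q=0$ this solves (\ref{control}), and $P(p)=w$.

(b) Since $\phi(q)=\phi(p)$, the point $q$ lies on $\Sigma$. Choose $Y$ with $Y(p)=w$, supported in a small arc which avoids $q$ and $Z$. On this arc $g(U,V)\neq0$, and
$$Q=-\frac{g(\nabla_sY,U)}{g(U,V)}\,V,\qquad P=\nabla_sY+Q$$
solve (\ref{control}). \qed

\bigskip

\noindent{\em Proof of Theorem \ref{main}.} Let $\mathcal N\to M$ be the bundle of null vectors with $d\tau=1$. Its fibre is $\S^{n-2}$. The set $Z$ is the preimage under
$$G=(U,V):\Omega\to\mathcal N\times_M\mathcal N$$
of the diagonal, which is a closed submanifold of codimension $n-2$. At $p\in Z$ the normal space of the diagonal is $\{w\perp U(p):\ d\tau(w)=0\}$. For a family of solutions with variation field $Y$, the normal component of $\p_\lambda G(p)$ is
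$$\nabla_\lambda(U-V)=P-Q-d\tau(P-Q)\,U .$$
Here the terms containing $\nabla d\tau$ cancel because $U(p)=V(p)$. By Lemma \ref{enough}(a), admissible fields produce every normal vector in this way.

Fix a countable family of compact discs in $\R\times S$ whose interiors form a base of the topology. For such a disc $D$, let $\mathcal U_D$ be the set of $k\in\D$ with $D\subset\Omega(k)$. Let $\mathcal T_D\subset\mathcal U_D$ be the subset for which $G$ is transversal to the diagonal at all points of $D$. Both sets are open by Theorem \ref{global}(iii).

We show that $\mathcal T_D$ is dense in $\mathcal U_D$. Let $k\in\mathcal U_D$, take finitely many admissible fields, and let $k^\lambda$ be the family from Lemma \ref{family}. Consider the set of points $p$ such that the map $(p,\lambda)\mapsto G^\lambda(p)$ is transversal to the diagonal at $(p,0)$. This set is open and depends only on the fields. It grows when fields are added, and we have just seen that it can be made to contain any given point. By compactness we can make it contain $D$. The map is then transversal on a neighbourhood of $D\times\{0\}$. By the parametric transversality theorem (\cite{hi}, Theorem 3.2.7), $k^\lambda\in\mathcal T_D$ for arbitrarily small $\lambda$. Thus $\mathcal U_D\setminus\mathcal T_D$ is nowhere dense.

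For two disjoint discs $D,D'$, let $\mathcal U_{D,D'}$ be the open set of data with $D\subset\Omega\setminus Z$ and $D'\subset\Omega$. Let $\mathcal T_{D,D'}$ be the open subset for which $(p,q)\mapsto(y(p),y(q))$ is transversal to the diagonal of $M\times M$ at all points of $D\times D'$. The normal component of a variation is now $Y(p)-Y(q)$. So the same argument, with Lemma \ref{enough}(b), shows that $\mathcal U_{D,D'}\setminus\mathcal T_{D,D'}$ is nowhere dense.

Let $\G$ be the complement of the union of these countably many nowhere dense sets. For $k\in\G$, both maps are transversal at all points in question, which proves (i) and (ii).

If $n\geq5$, then $n-2>2$ and $n>4$, so both submanifolds are empty. Thus $y$ is a proper injective immersion. It maps the lines $x=\mathrm{const}$ to inextendible timelike curves. Each of them crosses a given smooth spacelike Cauchy hypersurface exactly once and transversally, so the intersection is a graph over $S$.

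In the last statement only openness remains to be shown. If $y$ embeds the compact set $\{|\phi|\leq T\}$, it also embeds $\{|\phi|\leq T+\e\}$ for some $\e>0$. By Theorem \ref{global}(iii), so does the solution $\tilde y$ of any nearby datum. Since $\tau\circ\tilde y$ increases along the lines $x=\mathrm{const}$, this set contains $\{|\tau\circ\tilde y|\leq T\}$. \qed

\bigskip

\noindent The solution $y$ is the only candidate for a global minimal surface, whatever parametrization is used.

\begin{Theorem}\label{unique}
Let $k\in\D$. Let $f:X\to M$ be a proper Lorentzian minimal immersion of a connected surface, with $k=df\circ\hat k$ for some smooth $\hat k:S\to TX$. Then $y=f\circ\psi$ for a covering map $\psi:\Omega\to X$. In particular $Z$ is empty.
\end{Theorem}

\noindent{\em Proof.} A future-directed causal curve in $(X,f^*g)$ on which $\tau\circ f$ is bounded above stays in a compact set, because $f$ is proper. By (\ref{cone}) it has finite length and hence an endpoint. The same holds towards the past. So the level sets of $\tau\circ f$ are Cauchy, $X$ is globally hyperbolic, and $\hat k$ is a closed or infinite causal datum in $X$.

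Theorem \ref{global} gives a smooth proper wave map $\psi:\Omega'\to X$ for which $\p_\xi\psi$ and $\p_\eta\psi$ are null and nonzero. At each point $X$ has only two null directions. So the set where these two vectors are parallel is open and closed. It misses the axis and is therefore empty. Thus $\psi$ is a proper local diffeomorphism, that is, a covering.

The second fundamental form of $f$, evaluated on $\p_\xi\psi$ and $\p_\eta\psi$, is a multiple of the mean curvature vector and so vanishes. Hence $f\circ\psi$ is a wave map. Therefore $\Omega'\subset\Omega$ and $y=f\circ\psi$ on $\Omega'$. As $f\circ\psi$ is proper, $\Omega'$ is closed in $\Omega$, and so $\Omega'=\Omega$. \qed

\section{Minimal surfaces. Sharpness}

\noindent In this section and the next, $S=\S^1$. We show first that the bound $n\geq5$ cannot be lowered in any spacetime.

\begin{Theorem}\label{low}
If $n=3$ or $n=4$, then $\D$ contains a nonempty open set of data that lie on no properly immersed Lorentzian minimal surface.
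\end{Theorem}

\noindent{\em Proof.} It suffices to find one datum for which $G$ meets the diagonal transversally at some point. Such an intersection persists for nearby data by Theorem \ref{global}(iii), and then Theorem \ref{unique} applies.

In Minkowski space take the solution with $u=(1,a(\xi))$ and $v=(1,b(\eta))$, where
$$\begin{array}{lll}
a=(\cos\xi,\sin\xi),& b=(-\cos\eta,\sin\eta)&\text{if } n=3,\\[2pt]
a=(\cos\xi,\sin\xi,0),& b=(0,\sin\eta,\cos\eta)&\text{if } n=4.
\end{array}$$
It is periodic in $x$, since $a$ and $b$ have mean zero. Its datum lies in $\D$, since $a(x)\neq b(-x)$ for all $x$. At $\xi=\eta=\pi/2$ we have $a=b$, and $a',b'$ span the tangent space of $\S^{n-2}$. This is a transversal intersection.

In a general $M$, choose coordinates $z$ in which $g$ is the Minkowski metric at $z=0$. The rescaled metrics $g^\e_{\mu\nu}(z)=g_{\mu\nu}(\e z)$ converge to the flat one in $C^\infty_{loc}$. Applying the map $\Pi$ of $g^\e$ to the flat datum gives data for $g^\e$ which converge to it in $C^\infty$.

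Write (\ref{int}) in these coordinates, on a fixed triangle containing the above point in its interior. The Christoffel symbols tend to zero in $C^\infty_{loc}$. So for small $\e$ the right-hand side is a contraction of a $C^2$ ball around the free solution, and its fixed point $y^\e$ converges in $C^2$ to the flat solution. Hence the transversal intersection persists. The map $\e y^\e$ is a wave map for $g$, and its datum has the required property. \qed

\bigskip

\noindent Next we show that the set of good data need not have any interior point, even if one asks only for immersions.

\begin{Theorem}\label{dense}
For every $n\geq5$ there is a smooth metric on $\R^n$, conformal to the Minkowski metric and hence globally hyperbolic, for which the data with $Z\neq\emptyset$ are dense in $\D$.
\end{Theorem}

\noindent{\em Proof.} Let $g_0$ be the Minkowski metric, $\tau$ the standard time and $T_0=0$. The space $\D$ is the same for all metrics conformal to $g_0$. Let $O_1,O_2,\dots$ be a base of nonempty open subsets of $\D$. We construct times $T_j>T_{j-1}+1$, data $k^j\in O_j$ and metrics $g_j$ such that:
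\begin{itemize}
\item $g_j$ is conformal to $g_0$, equals $g_0$ outside a compact set, and equals $g_{j-1}$ on $\{\tau\leq T_{j-1}\}$;
\item the curve $k_0^j$ lies in $\{\tau<T_j\}$, and the $g_j$-solution with datum $k^j$ has a singular point with $\phi<T_j$.
\end{itemize}
The part $\{\phi<T_j\}$ of this solution depends only on the metric in $\{\tau<T_j\}$. So $\lim g_j$ will be the desired metric.

Given $g_{j-1}$, use Theorem \ref{main} to choose $k^j\in O_j$ whose $g_{j-1}$-solution is an embedding. Choose $T>T_{j-1}+1$ such that $k_0^j$ and the set $\{g_{j-1}\neq g_0\}$ lie in $\{\tau<T-1\}$. In the coordinates $(s,x)=(\phi,x)$ the solution has the form $(s,c_s(x))$. Here the $c_s$ are embedded circles in $\R^{n-1}$, and $|\p_sc_s|<1$.

We change this family for $s>T$, keeping it a smooth family of embedded circles with speed less than one, so that for some $T'>T$
$$c_s(x)=\cos(s-T')\,(\cos x,\sin x,0,\dots,0)\qquad\text{for } T'\leq s<T'+\pi/2 .$$
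This is possible. By a change of the time parameter with derivative in $[0,1]$, the old family can be brought to rest and the round family can be started from rest. The two resting circles can be joined by a slow isotopy, since all embeddings of $\S^1$ in $\R^{n-1}$ are isotopic for $n-1\geq4$.

The new family sweeps out a Lorentzian surface $X$, properly embedded in the globally hyperbolic region $M'=\{\tau<T'+\pi/2\}$. Its mean curvature vector $H$ for $g_{j-1}$, taken as half the trace of the second fundamental form, is supported in $\{T\leq\tau\leq T'\}$. Using a tubular neighbourhood, choose a function $\omega$ with compact support in $\{T-1<\tau<T'+1\}$ such that $\omega=0$ and $\mathrm{grad}\,\omega=H$ along $X$. For the metric $g_j=e^{2\omega}g_{j-1}$, the mean curvature vector of $X$ is
$$e^{-2\omega}\big(H-(\mathrm{grad}\,\omega)^\perp\big)=0 .$$
By Theorem \ref{unique}, applied in $M'$, the $g_j$-solution with datum $k^j$ maps $\{\phi<T'+\pi/2\}$ into $X$. By continuity it maps the circle $\{\phi=T'+\pi/2\}$ to a single point. This circle therefore lies in $Z$, and we may take $T_j=T'+2$. \qed

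\section{Minimal surfaces. Closure}

\noindent Finally we identify the singular and rough solutions of Theorem \ref{global} with the limits of embedded ones.

\begin{Theorem}\label{closure}
Let $n\geq5$. A closed datum is a weak limit of data in $\G$ if and only if it is causal. Consequently, every solution with closed causal datum is a locally uniform limit of properly embedded Lorentzian minimal cylinders.
\end{Theorem}

\noindent{\em Proof.} The set $\C$ is cut out of $M\times\R^N$ by countably many inequalities $\alpha\geq0$, where $\alpha$ is a continuous field of linear forms on $\R^N$. These inequalities survive weak convergence, so weak limits of causal data are causal.

Conversely, let $k$ be closed and causal. We approximate it in three steps. All approximations will lie in one bounded set of data, on which weak convergence is metrizable, so a diagonal sequence finishes the proof.

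First, let $\chi_\e$ be a nonnegative mollifier and $E$ a smooth future-directed timelike vector field. Replace $k$ by
$$\big(\pr(k_0*\chi_\e),\ d\pr(k_1*\chi_\e)+\delta E\big),$$
where $d\pr$ is taken at $k_0*\chi_\e$. The fibres of $\C$ are convex and vary continuously. Hence the new $u_0,v_0$ are future-directed timelike if $\e$ is small in terms of $\delta$. By general position, a further small perturbation makes $k_0'$ and $k_1$ linearly independent everywhere.

Second, for such a smooth datum the orthogonal complement of $u_0,v_0$ is a spacelike bundle of rank $n-2\geq3$ over the circle. So it has two smooth orthonormal sections $e_1,e_2$. Put
$$a=\sqrt{-g(u_0,u_0)},\qquad b=\sqrt{-g(v_0,v_0)},\qquad w=\cos\theta\,e_1+\sin\theta\,e_2 ,$$
and define $\hat u(x,\theta)=u_0+aw$ and $\hat v(x,\theta)=v_0-bw$. These vectors are null and future-directed. They are independent, because $g(\hat u,\hat v)=g(u_0,v_0)-ab<0$. Since $\hat u$ and $2u_0-\hat u$ both lie in $\C$, inequality (\ref{cone}) gives $|\hat u|\leq C|u_0|$, and likewise $|\hat v|\leq C|v_0|$. Let
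$$c_j=\pr\Big(k_0+\frac{a+b}{j}\,(\sin jx\,e_1-\cos jx\,e_2)\Big),\qquad W_j=d\pr_{c_j}\big((\hat u+\hat v)(x,jx)\big).$$
Then $c_j'=(\hat u-\hat v)(x,jx)+O(1/j)$ and $W_j=(\hat u+\hat v)(x,jx)+O(1/j)$. So for large $j$ the datum $\Pi(c_j,W_j)$ is defined, lies in $\D$, and differs from $(c_j,W_j)$ by $O(1/j)$. As $w$ has mean zero in $\theta$, these data converge weakly to $k$.

Third, $\G$ is dense in $\D$. The statement about solutions now follows from Theorems \ref{global}(iii) and \ref{main}. \qed

\section{Summary}

\noindent In every globally hyperbolic manifold, a closed or infinite causal Lipschitz datum has a unique proper solution, which runs through all times and depends continuously on the datum under weak convergence. For generic smooth data satisfying the constraints, the solution has the following form:

\bigskip

\noindent $n=3$: a Lorentzian minimal surface away from a one-dimensional submanifold of singular points;

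\smallskip

\noindent $n=4$: a Lorentzian minimal surface away from isolated singular points;

\smallskip

\noindent $n\geq5$: a properly embedded Lorentzian minimal surface, unique up to coverings.

\bigskip

\noindent For $n=3$ and $n=4$, singular points occur on an open set of closed data in every spacetime. For $n\geq5$, the closed embedded solutions form an open dense set on each bounded time interval, and their limits fill out all closed causal solutions. Over the whole time axis they form a residual set, which may have empty interior.

\end{document}
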